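\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The fractional Calder\'on problem with one measurement]
{A short proof of single measurement uniqueness and reconstruction
for the fractional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh, R\"uland, Salo and Uhlmann showed that the potential in a fractional
Schr\"odinger equation can be reconstructed from one exterior measurement.
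We give a short proof of their theorem. It applies to bounded potentials in
every dimension and for every $s\in(0,1)$, so the restriction $s\geq 1/4$ is
removed. The main step, unique continuation from sets of positive measure, is
reduced to one recursive inequality for weighted $L^2$ norms, which we derive
from Hardy's inequality. No extension problem, doubling estimate or compactness
argument is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give an elementary proof of the single
measurement theorem of \cite{GRSU20}. Let $0<s<1$, let $\Omega\subset\R^n$ be a
bounded open set with exterior $\Omega_e=\R^n\setminus\overline{\Omega}$, and let
$q\in L^\infty(\Omega)$. One prescribes $f$ in the problem
\begin{equation}
\label{eq:schr}
((-\D)^s+q)u=0 \ \text{ in }\Omega,\qquad u=f \ \text{ in }\Omega_e,
\end{equation}
and tries to find $q$ by observing the Dirichlet-to-Neumann map
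\[
\Lambda_q f:=(-\D)^s u|_{\Omega_e}.
\]
This map is well defined under the usual eigenvalue condition:
\begin{equation}
\label{eq:eigen}
\text{for $f=0$, the only solution $u\in H^s(\R^n)$ of \eqref{eq:schr} is $u=0$.}
\end{equation}

The problem goes back to Ghosh, Salo and Uhlmann \cite{GSU20}, who proved
uniqueness from infinitely many measurements. Ghosh, R\"uland, Salo and Uhlmann
\cite[Theorem 1]{GRSU20} then showed that one measurement suffices if
$s\geq\frac14$, or if $q\in C^0(\overline{\Omega})$. A corresponding stability
estimate was obtained in \cite{Rue21}. For bounded potentials the condition
$s\geq\frac14$ is still present in recent work such as \cite{HL26,UZ26}. We prove
the following statement, which contains both cases of \cite[Theorem 1]{GRSU20}
(the function spaces are recalled in Section \ref{sec:fs}).

\begin{thm}
\label{thm:main}
Let $n\geq1$ and $s\in(0,1)$. Suppose that $\Omega\subset\R^n$ is bounded and
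open, that $q\in L^\infty(\Omega)$ satisfies \eqref{eq:eigen}, and that
$W_1,W_2\subset\Omega_e$ are nonempty and open. Then for every nonzero
$f\in\widetilde H^s(W_1)$ the pair $(f,\Lambda_qf|_{W_2})$ determines $q$, and
$q$ is obtained from it by steps {\rm(i)--(iii)} below.
\end{thm}

As in \cite{GRSU20}, one first recovers the solution $u$ and then divides by it.
For the first task we keep the Tikhonov scheme of \cite[Theorem 2]{GRSU20}.

\begin{thm}
\label{thm:tikh}
Let $n,s,\Omega$ be as above and let $W\subset\Omega_e$ be nonempty and open.
Given $v\in\widetilde H^s(\Omega)$, put $h=(-\D)^sv|_W$. For each $\alpha>0$ the
functional
\[
w\mapsto\|(-\D)^sw|_W-h\|_{H^{-s}(W)}^2+\alpha\|w\|_{H^s(\R^n)}^2
\]
has exactly one minimizer $v_\alpha$ in $\widetilde H^s(\Omega)$, and
$v_\alpha\to v$ in $H^s(\R^n)$ as $\alpha\to0$.
\end{thm}

The difficult part is to justify the division. This requires the next result.

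\begin{thm}
\label{thm:mucp}
Let $n\geq1$, $s\in(0,1)$, let $\Omega\subset\R^n$ be open and
$q\in L^\infty(\Omega)$. Suppose that $u\in L^2(\R^n)$ is a distributional
solution of $((-\D)^s+q)u=0$ in $\Omega$. If $u=0$ on a set $E\subset\Omega$ of
positive measure, then $u=0$ in $\R^n$.
\end{thm}

For $H^s$ solutions this is known when $q\in C^1$ \cite{FF14} and when
$s\geq\frac14$ \cite[Theorem 3]{GRSU20}. The proof in \cite{GRSU20}, which builds
on \cite{Rue15}, passes to the Caffarelli--Silvestre extension. It establishes a
Carleman estimate for a degenerate Robin problem, deduces doubling and gradient
estimates, and concludes by a blow-up argument and boundary unique continuation.

We work in $\R^n$ throughout. Place the origin at a typical point of $E$, and let
$\|u\|_\tau$ be the $L^2$ norm of $|x|^{-\tau-n/2}u$ on the unit ball. Near the
origin, $u$ is a Riesz potential of $-qu$ plus an analytic function. We deduce
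that, along an arithmetic progression of exponents $\tau$,
\begin{equation}
\label{eq:rec}
\|u\|_\tau\leq C\big(\|u\|_{\tau-2s}+\delta^{-\tau}\big)
\end{equation}
with $C$ and $\delta$ independent of $\tau$. At first one only gets such a bound
for $u$ minus a polynomial, but the polynomial is zero because $E$ has density
one at the origin. By \eqref{eq:rec} the norms $\|u\|_\tau$ are finite and grow
at most exponentially in $\tau$. Hence $u$ vanishes in a ball, and then
everywhere.

The closest earlier work is that of Prasad \cite{Pra26}, who proves for $n\geq3$,
all $s\in(0,1)$ and $q\in L^{n/(2s)}_{\mathrm{loc}}$ that a solution with a zero of
infinite order is trivial. The splitting into a Riesz potential and an analytic
function, and the cancellation of the polynomial part, both appear there. Our
argument differs in two ways. First, the weighted estimate in \cite{Pra26} is
obtained by complex interpolation between bounds of Jerison--Kenig and Stein
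\cite{JK85}. We use an $L^2$ estimate, which does not reach critical potentials
but has a short direct proof for all $n\geq1$. Second, \cite{Pra26} starts from
vanishing of infinite order and absorbs the potential on a small ball. The
recursion \eqref{eq:rec} starts from a set of positive measure, and needs neither
an absorption argument nor a separate proof of infinite order vanishing.

Several other ideas used below are classical. Riesz kernels with a Taylor
polynomial removed were used for unique continuation in \cite{Saw84,JK85}, and
for fractional equations in \cite{Seo15}. Weighted estimates for the Laplacian
were reduced to one-dimensional inequalities by spherical harmonics in
\cite{ABG81}. The improvement of polynomial approximations at a point goes back
to \cite{CZ61}, and the passage from density points to zeros of infinite order
is known for second order equations from \cite{dFG92}.

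The reconstruction procedure is that of \cite{GRSU20}:
\begin{enumerate}
\item[(i)] Compute $h=\Lambda_qf|_{W_2}-(-\D)^sf|_{W_2}$ from the data.
\item[(ii)] Find the minimizers $v_\alpha$ of Theorem \ref{thm:tikh} for
$W=W_2$, and set $u=f+\lim_{\alpha\to0}v_\alpha$.
\item[(iii)] Then $q=-(-\D)^su/u$ almost everywhere in $\Omega$.
\end{enumerate}

Section \ref{sec:aux} fixes notation and proves two facts about the fractional
Laplacian. Theorem \ref{thm:tikh} is proved in Section \ref{sec:tikh}, and
Theorem \ref{thm:main} is deduced from Theorems \ref{thm:tikh} and
\ref{thm:mucp} in Section \ref{sec:recov}. Section \ref{sec:ucp} contains the
proof of Theorem \ref{thm:mucp}, and Appendix \ref{sec:app} that of the weighted
estimate used there. No unique continuation theorem or Carleman estimate is
quoted from the literature.

\section{Auxiliary Results}
\label{sec:aux}

\subsection{Function spaces and well-posedness}
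\label{sec:fs}

We write $H^t(\R^n)$ for the $L^2$ based Sobolev spaces, and $(-\D)^\sigma$,
$\sigma>0$, for the Fourier multiplier $|\xi|^{2\sigma}$. It maps $H^t(\R^n)$
boundedly into $H^{t-2\sigma}(\R^n)$. For an open set $U$, the Hilbert space
$H^t(U)$ consists of restrictions to $U$ and carries the quotient norm, while
$\widetilde H^t(U)$ is the closure of $C_c^\infty(U)$ in $H^t(\R^n)$. Functions
in $\widetilde H^s(U)$ vanish almost everywhere outside $U$. Finally, $B_r$ is
the open ball of radius $r$ about the origin, and $\chi_A$ is the indicator
function of $A$.

If \eqref{eq:eigen} holds, then for each $f\in H^s(\R^n)$ there is a unique
$u\in f+\widetilde H^s(\Omega)$ with $((-\D)^s+q)u=0$ in $\Omega$ in the sense of
distributions. This is the Fredholm alternative, see \cite[Lemma 2.3]{GSU20}. We
need it only to define $\Lambda_qf\in H^{-s}(\Omega_e)$.

\subsection{The fractional Laplacian away from the support}

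For $0<\sigma<1$ and $\varphi\in C_c^\infty(\R^n)$, the singular integral formula
for $(-\D)^\sigma$ (see \cite[Section 3]{DPV12}) gives, with $c_{n,\sigma}>0$,
\begin{equation}
\label{eq:off}
(-\D)^\sigma\varphi(y)=-c_{n,\sigma}\int\varphi(x)|x-y|^{-n-2\sigma}\,dx,
\qquad y\notin\supp\varphi.
\end{equation}

\begin{lem}[Analyticity]
\label{lem:analytic}
Let $0<\sigma<1$ and $t\in\R$. If $v\in H^t(\R^n)$ vanishes in an open ball $B$,
then $(-\D)^\sigma v$ is real analytic in $B$.
\end{lem}

\begin{proof}
Let $B'\Subset B$ be a ball. Choose $\eta$ with $1-\eta\in C_c^\infty(B)$ and
$\eta=0$ near $\overline{B'}$. Then $v=\eta v$, so testing with
$\varphi\in C_c^\infty(B')$ and using \eqref{eq:off} yields
\begin{equation}
\label{eq:pairing}
(-\D)^\sigma v(x)
=-c_{n,\sigma}\big\langle v,\eta\,|x-\cdot|^{-n-2\sigma}\big\rangle,
\qquad x\in B'.
\end{equation}
For $z$ in a small complex neighbourhood of $B'$ and $y\in\supp\eta$ we have
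$\operatorname{Re}\sum_i(z_i-y_i)^2\geq c(1+|y|^2)$. Hence
$\eta(y)(\sum_i(z_i-y_i)^2)^{-n/2-\sigma}$ is a holomorphic function of $z$ with
values in $H^m(\R^n)$, for every $m$. The right hand side of \eqref{eq:pairing}
therefore extends holomorphically.
\end{proof}

The next lemma is the antilocality property of $(-\D)^s$, which goes back to
M.~Riesz \cite{Rie38}. The proof by moments and inversion is also known; see
\cite[Section 4]{GSU20} and \cite{IM20}. Here and in the appendix we use
\begin{equation}
\label{eq:power}
\D|y|^{-a}=a(a+2-n)|y|^{-a-2},\qquad y\neq0.
\end{equation}

\begin{lem}[Antilocality]
\label{lem:anti}
If $v\in L^2(\R^n)$ and both $v$ and $(-\D)^sv$ vanish in some ball, then $v=0$.
\end{lem}

\begin{proof}
We may take the ball to be $B_r$. Put $p=n+2s$, and let $V$ be the linear span of
$|y|^{-p}$ and all its derivatives on $\R^n\setminus\{0\}$. Differentiating
\eqref{eq:pairing} at $x=0$ shows that $\int v\psi\,dy=0$ for all $\psi\in V$. By
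\eqref{eq:power}, $V$ contains $|y|^{-p-2k}$ for all integers $k\geq0$. The
identity
\[
(p+2k)\,y_i\,y^\beta|y|^{-p-2k-2}
=(\p_iy^\beta)|y|^{-p-2k}-\p_i\big(y^\beta|y|^{-p-2k}\big)
\]
and induction on $|\beta|$ then give $y^\beta|y|^{-p-2k}\in V$ whenever
$k\geq|\beta|$. Taking $k=|\beta|$, we get
\[
\int_{|y|\geq r}\Big(\frac{y}{|y|^2}\Big)^{\beta}v(y)|y|^{-p}\,dy=0
\qquad\text{for all multi-indices }\beta.
\]
Thus the image of the finite measure $v(y)|y|^{-p}dy$ under $y\mapsto y/|y|^2$
has compact support and annihilates all polynomials. It is zero by the
Weierstrass theorem, and so $v=0$.
\end{proof}

\section{Constructive Unique Continuation}
\label{sec:tikh}

The convergence of the Tikhonov scheme rests on injectivity alone.

\begin{proof}[Proof of Theorem \ref{thm:tikh}]
The operator $L:\widetilde H^s(\Omega)\to H^{-s}(W)$, $Lw=(-\D)^sw|_W$, is
bounded. It is injective by Lemma \ref{lem:anti}, since every
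$w\in\widetilde H^s(\Omega)$ vanishes in $W$. The unique minimizer of
$\|Lw-h\|^2+\alpha\|w\|^2$ is $v_\alpha=(L^*L+\alpha)^{-1}L^*h$. As $h=Lv$,
\[
v-v_\alpha=\alpha(L^*L+\alpha)^{-1}v.
\]
By the spectral theorem this converges, as $\alpha\to0$, to the projection of $v$
onto $\ker L^*L=\ker L=\{0\}$.
\end{proof}

\section{Recovery of the Potential}
\label{sec:recov}

Assuming Theorem \ref{thm:mucp} for the moment, we solve the inverse problem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The solution.}
Let $u$ solve \eqref{eq:schr}. Then $v=u-f$ belongs to $\widetilde H^s(\Omega)$,
and $(-\D)^sv|_{W_2}$ is the distribution $h$ computed in (i). By Theorem
\ref{thm:tikh}, step (ii) returns $u$.

\smallskip
\emph{Step 2: The potential.}
The function $u$ is not identically zero, because it agrees with $f$ in $W_1$.
Theorem \ref{thm:mucp} shows that $u\neq0$ almost everywhere in $\Omega$. Since
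$(-\D)^su|_\Omega=-qu\in L^2(\Omega)$, step (iii) returns $q$ almost everywhere.
If $q\in C^0(\overline{\Omega})$, its value at each $x\in\overline\Omega$ is then
the limit of its averages over $\Omega\cap(x+B_r)$ as $r\to0$.
\end{proof}

\section{Unique Continuation from Sets of Positive Measure}
\label{sec:ucp}

For $\tau\in\R$ we set
\[
\|u\|_\tau:=\Big(\int_{B_1}|u(x)|^2|x|^{-2\tau-n}\,dx\Big)^{1/2}\in[0,\infty].
\]
This quantity is nondecreasing in $\tau$.

\subsection{Auxiliary results}

Let $\lambda=\frac n2-s$. We normalize the Riesz kernel as
\begin{equation}
\label{eq:K}
K(x):=2\int_{|x|}^1t^{2s-n-1}\,dt=\frac{|x|^{-2\lambda}-1}{\lambda},
\end{equation}
where the quotient means $-2\log|x|$ if $\lambda=0$. This lets us treat all $n$
and $s$ together. The function $K$ is locally integrable and tempered, and
\begin{equation}
\label{eq:Khat}
|\xi|^2\widehat K=\kappa\,|\xi|^{2-2s},\qquad
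\kappa=\frac{4^s\pi^{n/2}\Gamma(s)}{\Gamma(\lambda+1)}>0.
\end{equation}
For $2s<n$ this is the formula for the Fourier transform of $|x|^{2s-n}$
\cite[Chapter V, \S1]{Ste70}. It extends to the remaining case $n=1$,
$s\geq\frac12$, because both sides of \eqref{eq:Khat} are tempered distributions
that depend analytically on $s\in(0,1)$.

\begin{lem}[Splitting]
\label{lem:split}
Let $u,g\in L^2(\R^n)$, with $(-\D)^su=g$ in $B_1$ and $g=0$ outside $B_1$. Then
$w=u-\kappa^{-1}K*g$ is real analytic in $B_1$.
\end{lem}

\begin{proof}
By \eqref{eq:Khat} we have $-\D w=(-\D)^{1-s}\big((-\D)^su-g\big)$. The
distribution $(-\D)^su-g\in H^{-2s}(\R^n)$ vanishes in $B_1$, so $\D w$ is
analytic in $B_1$ by Lemma \ref{lem:analytic}. A distribution with analytic
Laplacian is itself analytic (see e.g.\ \cite[Theorem 8.6.1]{Hor90}).
\end{proof}

\begin{lem}[Density]
\label{lem:density}
Let the origin be a point of density one of a measurable set $E$. If $R$ is a
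polynomial of degree less than $\tau$ and $\|\chi_ER\|_\tau<\infty$, then $R=0$.
\end{lem}

\begin{proof}
Otherwise let $R_k$, of degree $k<\tau$, be the lowest nonzero homogeneous part
of $R$. As $r\to0$, we have $r^{-k}R(rx)\to R_k(x)$ uniformly on $B_1$ and
$\chi_E(rx)\to1$ in $L^1(B_1)$. This gives the contradiction
\[
0<\int_{B_1}|R_k|^2\,dx
=\lim_{r\to0}r^{-2k-n}\int_{E\cap B_r}|R|^2\,dx
\leq\lim_{r\to0}r^{2(\tau-k)}\|\chi_ER\|_\tau^2=0. \qedhere
\]
\end{proof}

The last ingredient says that, up to a polynomial, convolution with $K$ raises
the order of vanishing by $2s$. It is essential that the constant does not depend
on $\tau$. The proof is in Appendix \ref{sec:app}.

\begin{prop}[Carleman estimate]
\label{prop:carl}
Let $\eps>0$, and suppose that $\tau\geq s+\eps$ and $\dist(\tau,\Z)\geq\eps$.
Let $g\in L^2(\R^n)$ vanish outside $B_1$, with $\|g\|_{\tau-2s}<\infty$. Then
there is a polynomial $P$ of degree less than $\tau$ such that
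\[
\|K*g-P\|_\tau\leq C_{n,s,\eps}\|g\|_{\tau-2s}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:mucp}}

\begin{proof}
Almost every point of $E$ is both a point of density one of $E$ and a Lebesgue
point of $|u|^2$. After a translation and a dilation, which keep $q$ bounded, we
may assume that the origin is such a point and that $B_1\subset\Omega$. Then
$\int_{B_r}|u|^2\,dx\leq Cr^n$, and summing over dyadic annuli gives
\begin{equation}
\label{eq:start}
\|u\|_\tau<\infty\qquad\text{for all }\tau<0.
\end{equation}
Put $g=-\chi_{B_1}qu$. By Lemma \ref{lem:split} there is $\delta\in(0,1)$ such
that
\[
u=\kappa^{-1}K*g+w,\qquad
w(x)=\sum_\beta w_\beta x^\beta\ \text{ in }B_\delta,\qquad
\sum_\beta|w_\beta|\delta^{|\beta|}<\infty.
\]
Fix an integer $N\geq\frac1{2s}$ and an irrational number $\tau_0\in(s,2s)$, and
let $\tau_j=\tau_0+j/N$ for $j\geq0$. All $\tau_j$ satisfy the hypotheses of
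Proposition \ref{prop:carl} with
$\eps=\min\{\tau_0-s,\dist(\tau_0,N^{-1}\Z)\}>0$. Below, $C$ may depend on $u$
and $q$, but not on $j$.

\smallskip
\emph{Step 1: The recursion.}
Let $\tau=\tau_j$ and suppose that $\|u\|_{\tau-2s}<\infty$. We show that
\eqref{eq:rec} holds. Let $Q=\sum_{|\beta|<\tau}w_\beta x^\beta$. The remaining
terms of the series have degree at least $\tau+\eps$, so
$|w-Q|\leq C(|x|/\delta)^{\tau+\eps}$ in $B_\delta$. Integrating, we find
$\|\chi_{B_\delta}(w-Q)\|_\tau\leq C\delta^{-\tau}$. Since
$\|g\|_{\tau-2s}\leq\|q\|_{L^\infty}\|u\|_{\tau-2s}$, Proposition \ref{prop:carl}
provides a polynomial $P$ such that $R=\kappa^{-1}P+Q$ has degree less than
$\tau$ and
\[
\|\chi_{B_\delta}(u-R)\|_\tau
\leq C\big(\|u\|_{\tau-2s}+\delta^{-\tau}\big)<\infty.
\]
On $E\cap B_\delta$ we have $u-R=-R$. Lemma \ref{lem:density}, applied to this
set, gives $R=0$. Adding the trivial bound
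$\|\chi_{B_1\setminus B_\delta}u\|_\tau\leq\delta^{-\tau-n/2}\|u\|_{L^2}$, we
obtain \eqref{eq:rec}.

\smallskip
\emph{Step 2: Iteration.}
Let $a_j=\|u\|_{\tau_j}$. Since $\tau_0-2s<0$, Step 1 and \eqref{eq:start} show
that $a_0<\infty$. Since $\tau_j-2s\leq\tau_{j-1}$ and $\tau_j\leq\tau_0+j$,
Step 1 then shows inductively that all $a_j$ are finite and that
\[
a_j\leq C(a_{j-1}+\delta^{-j}),\qquad j\geq1.
\]
Hence $a_j\leq M^{j+1}$ with $M=\max\{a_0,2C,\delta^{-1}\}$. For $0<r<M^{-N}$ it
follows that
\[
\|u\|_{L^2(B_r)}\leq r^{\tau_j+n/2}a_j\leq M\,(r^{1/N}M)^j\to0
\qquad\text{as }j\to\infty.
\]
So $u=0$ in $B_r$, and by the equation also $(-\D)^su=0$ in $B_r$. Lemma
\ref{lem:anti} gives $u=0$ in $\R^n$.
\end{proof}

\appendix

\section{The Carleman Estimate}
\label{sec:app}

We prove Proposition \ref{prop:carl} by expanding $K$ in polar coordinates and
applying Hardy's inequality to each term. Let $S$ be the unit sphere of $\R^n$,
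with area $|S|$ and normalized surface measure $d\theta$. For $n=1$ this means
$S=\{\pm1\}$ and $|S|=2$, and the spherical harmonics are $1$ and $x$.

For $\theta\in S$ let $Z_k(x,\theta)$ be the homogeneous part of degree $k$ in
the Taylor series of $x\mapsto K(x-\theta)$ at $x=0$. Note that
$Z_0=K(\theta)=0$. If $\omega\in S$ and $\omega\cdot\theta=\cos\vartheta$, then
$|t\omega-\theta|^2=(1-te^{i\vartheta})(1-te^{-i\vartheta})$. Thus
$t\mapsto K(t\omega-\theta)$ extends holomorphically to the unit disc, with local
bounds independent of $\omega$ and $\theta$. Consequently, for each $t\in[0,1)$,
\begin{equation}
\label{eq:series}
K(t\omega-\theta)=\sum_{k\geq1}t^kZ_k(\omega,\theta)
\quad\text{uniformly on }S\times S,
\end{equation}
and $Z_k(\omega,\theta)=Z_k(\theta,\omega)$. For $k\geq1$ let $A_k$ be the
integral operator on $L^2(S)$ with kernel $Z_k$.

\begin{lem}
\label{lem:sphere}
The operator norms satisfy $\|A_k\|\leq C_{n,s}\,k^{-s}$ for all $k\geq1$.
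\end{lem}

\begin{proof}
Write $(a)_m=a(a+1)\cdots(a+m-1)$ and $(a)_0=1$. Let $Y$ be a homogeneous
harmonic polynomial of degree $l$. We claim that $A_kY=0$ unless $k=l+2j$ for an
integer $j\geq0$, and that in this case
\begin{equation}
\label{eq:eig}
A_kY=\frac{(1-s)_j}{j!}\cdot\frac{(\lambda+1)_{l+j-1}}{(n/2)_{l+j}}\;Y.
\end{equation}
This implies the lemma. Indeed, the first factor lies in $(0,1]$. With
$m=l+j\geq k/2$, the second is a constant multiple of
$\Gamma(m+\frac n2-s)/\Gamma(m+\frac n2)\leq Cm^{-s}$. Finally, $L^2(S)$ has an
orthonormal basis of spherical harmonics.

Formula \eqref{eq:eig} is a form of Gegenbauer's connection formula
\cite[\S18.18]{DLMF}. We include a derivation valid for all $n\geq1$. It uses
Hobson's identity \cite{Hob31}
\begin{equation}
\label{eq:hobson}
Y(\p)\big[\phi(|x|^2)\big]=2^l\phi^{(l)}(|x|^2)\,Y(x),
\end{equation}
which follows by induction on $l$ from $lY=\sum_ix_i\p_iY$ and $\D Y=0$. Let
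$\gamma=\pi^{-n/2}e^{-|x|^2}$ be the heat kernel at time $\frac14$, and let $p$
be a homogeneous polynomial of degree $k$. By \eqref{eq:hobson} we have
$Y(\p)\gamma=(-2)^lY\gamma$, so integration by parts gives
\[
\int_{\R^n}pY\gamma\,dx=2^{-l}\int_{\R^n}(Y(\p)p)\,\gamma\,dx
=2^{-l}\big(e^{\D/4}Y(\p)p\big)(0).
\]
The left hand side equals $\int_SpY\,d\omega$ times $\int|x|^{k+l}\gamma\,dx$.
The right hand side is zero unless $k=l+2j$ with an integer $j\geq0$. In that
case $\int|x|^{k+l}\gamma\,dx=(n/2)_{l+j}$, and we get
\begin{equation}
\label{eq:mean}
\int_SpY\,d\omega=\frac{Y(\p)\D^jp}{2^k\,j!\,(n/2)_{l+j}}.
\end{equation}
Now take $p=Z_k(\cdot,\theta)$. By symmetry of the kernel,
$\int_SpY\,d\omega=A_kY(\theta)$. Moreover, \eqref{eq:power} gives
$\D^j|x|^{-2\lambda}=4^j(\lambda)_j(1-s)_j|x|^{-2\lambda-2j}$. Together with
\eqref{eq:K} and \eqref{eq:hobson} this yields
\[
Y(\p)\D^jp=\big(Y(\p)\D^jK\big)(-\theta)
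=2^k(1-s)_j(\lambda+1)_{l+j-1}\,Y(\theta)
\]
for $\lambda\neq0$, and for $\lambda=0$ by continuity in $s$. Inserting this in
\eqref{eq:mean} proves \eqref{eq:eig}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carl}]
\emph{Step 1: Hardy's inequality.}
For a scalar or $L^2(S)$ valued function $F$ on $(0,1)$ and a real number
$a\neq\tau$, set
\[
[F]^2=\int_0^1r^{-2\tau}\|F(r)\|^2\,\frac{dr}r,\qquad
T_aF(r)=
\begin{cases}
\displaystyle\phantom{-}\int_0^r(r/\rho)^aF(\rho)\,\frac{d\rho}\rho,&a<\tau,\\[2ex]
\displaystyle-\int_r^1(r/\rho)^aF(\rho)\,\frac{d\rho}\rho,&a>\tau.
\end{cases}
\]
In the variable $t=\log r$, the function $r^{-\tau}T_aF$ is the convolution of
$r^{-\tau}F$ (extended by zero) with $\pm e^{(a-\tau)t}$, restricted to the
half-line on which this exponential decays. Young's inequality therefore gives
Hardy's inequality
\begin{equation}
\label{eq:hardy}
[T_aF]\leq|a-\tau|^{-1}[F].
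\end{equation}

\smallskip
\emph{Step 2: Expansion of $K*g$.}
Let $G(\rho)=|S|\rho^{2s}g(\rho\,\cdot)\in L^2(S)$, and let $G_0(\rho)$ be its
mean value over $S$. In polar coordinates,
\begin{equation}
\label{eq:polar}
[G]=|S|^{1/2}\|g\|_{\tau-2s},\qquad
\|\varphi\|_\tau=|S|^{1/2}\,[\,r\mapsto\varphi(r\,\cdot)\,]
\quad\text{for any function }\varphi.
\end{equation}
We write $K(r)$ for the value of $K$ on $|x|=r$, and $r_+=\max\{r,\rho\}$,
$r_-=\min\{r,\rho\}$. From \eqref{eq:K} we have $K(rx)=K(r)+r^{2s-n}K(x)$. Since
$|r\omega-\rho\theta|=|r_-\omega-r_+\theta|$, the series \eqref{eq:series} gives
\[
K(r\omega-\rho\theta)
=K(r_+)+r_+^{2s-n}\sum_{k\geq1}\Big(\frac{r_-}{r_+}\Big)^kZ_k(\omega,\theta),
\qquad r\neq\rho.
\]
Hence, for almost every $r\in(0,1)$,
\begin{equation}
\label{eq:Kg}
(K*g)(r\,\cdot)=\int_0^1\Big(\rho^{n-2s}K(r_+)G_0(\rho)
+\Big(\frac{\rho}{r_+}\Big)^{n-2s}
\sum_{k\geq1}\Big(\frac{r_-}{r_+}\Big)^kA_kG(\rho)\Big)\frac{d\rho}\rho.
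\end{equation}
For the first term we use that $t^{2s-n-1}\leq\rho^{s-n}t^{s-1}$ when
$t\geq\rho$. By \eqref{eq:K} this implies
\begin{equation}
\label{eq:zero}
\rho^{n-2s}|K(r)-K(\rho)|\leq\frac2s\Big(\frac r\rho\Big)^s,
\qquad 0<\rho\leq r\leq1.
\end{equation}

To define $P$, we take the terms of order less than $\tau$ in \eqref{eq:Kg}, in
the form they have for $\rho>r$, and integrate them over all $\rho$:
\begin{equation}
\label{eq:P}
P(r\,\cdot)=\int_0^1\Big(\rho^{n-2s}K(\rho)G_0(\rho)
+\sum_{1\leq k<\tau}\Big(\frac r\rho\Big)^kA_kG(\rho)\Big)\frac{d\rho}\rho.
\end{equation}
By the Cauchy--Schwarz inequality,
$\int_0^1\rho^{-a}\|G(\rho)\|\frac{d\rho}{\rho}<\infty$ for all $a<\tau$. In view
of \eqref{eq:zero} with $r=1$, where $K(1)=0$, the integral \eqref{eq:P}
converges. It defines a polynomial of degree less than $\tau$, because
$r^kA_k\phi(\omega)=\int_SZ_k(r\omega,\theta)\phi(\theta)\,d\theta$ is a
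homogeneous polynomial of degree $k$ in $x=r\omega$ for each $\phi\in L^2(S)$.
Subtracting \eqref{eq:P} from \eqref{eq:Kg} term by term, we obtain
\begin{equation}
\label{eq:diff}
(K*g-P)(r\,\cdot)
=\int_0^r\rho^{n-2s}\big(K(r)-K(\rho)\big)G_0(\rho)\frac{d\rho}\rho
+\sum_{k\geq1}A_k\big(T_{2s-n-k}G-T_kG\big)(r).
\end{equation}

\smallskip
\emph{Step 3: Summation.}
By \eqref{eq:zero}, the first term on the right of \eqref{eq:diff} is at most
$\frac2sT_s(\|G(\cdot)\|)(r)$ in absolute value. Also $\tau-(2s-n-k)\geq k$.
Hence \eqref{eq:hardy} and Lemma \ref{lem:sphere} give
\begin{equation}
\label{eq:sum}
[\,r\mapsto(K*g-P)(r\,\cdot)\,]
\leq\bigg(\frac{2}{s(\tau-s)}
+C_{n,s}\sum_{k\geq1}k^{-s}\Big(\frac1k+\frac1{|k-\tau|}\Big)\bigg)[G].
\end{equation}
Now $k^{-s}|k-\tau|^{-1}\leq k^{-1-s}+|k-\tau|^{-1-s}$. Since $\tau-s\geq\eps$
and $\dist(\tau,\Z)\geq\eps$, the factor in front of $[G]$ is bounded in terms of
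$n,s,\eps$ only. The same bound holds if $G$ is replaced by $\|G(\cdot)\|$, each
$A_k$ by $\|A_k\|$, and each term by its absolute value. So the sums and
integrals in Step 2 converge absolutely in $L^2(S)$ for almost every $r$, which
justifies interchanging them. By \eqref{eq:polar}, the estimate \eqref{eq:sum} is
the assertion.
\end{proof}

\end{document}
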